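\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{A Szeg\H o Criterion For Bounded Point Evaluations And Density Of Polynomial Modules On Arbitrary Planar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact planar set $K$, let $P^t(1,\bar z,\dots,\bar z^N,K)$ be the closure in $L^t(dA|_K)$ of the functions $\sum_{j=0}^N p_j\bar z^j$, where the $p_j$ are analytic polynomials. For $1\le t<2$ and $N\ge0$, we prove that its bounded point evaluations are exactly the points that have a Jensen measure on $K$ of finite entropy with respect to area. The space equals $L^t(dA|_K)$ if and only if there is no such point. The same criterion holds for all bounded weights, and for harmonic and polyharmonic polynomials. For the same exponents, we characterize the bounded open sets $\Omega$ for which the polynomials are dense in the Bergman space. If $\partial\Omega$ has upper Minkowski dimension less than two, density fails exactly when $\log\operatorname{dist}(z,\C\setminus\Omega)$ is integrable for the harmonic measure of some bounded domain not contained in $\Omega$. An example shows that each of these criteria fails for $t\ge2$.
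\end{abstract}

\section{Introduction}

We write $\mathcal P$ for the analytic polynomials and $\mathcal H_m$ for the polynomials $f(z,\bar z)$ with $\Delta^mf=0$. Thus $\mathcal H_1$ consists of the harmonic polynomials, and
\[
\mathcal P+\bar z\mathcal P+\dots+\bar z^N\mathcal P\subset\mathcal H_{N+1}.
\]
Let $\mathcal S$ be the cone of continuous real-valued subharmonic functions on $\C$. Area measure is $dA$, the open disk with center $z$ and radius $r$ is $B(z,r)$, and $\D=B(0,1)$. The letters $c,C$ stand for positive constants whose values may vary.

Throughout, $\mu=w\,dA\ne0$, where $w\ge0$ is bounded, measurable and compactly supported. Let $P^t(\mu)$ be the closure of $\mathcal P$ in $L^t(\mu)$. A point $\lambda$ is a \emph{bounded point evaluation} for $P^t(\mu)$ if $|p(\lambda)|\le C\|p\|_{L^t(\mu)}$ for all $p\in\mathcal P$. When $w=\chi_E$, we write $E$ in place of $\mu$. As in \cite{Y17}, $P^t(1,\bar z,\dots,\bar z^N,K)$ is the closure of $\sum_{j\le N}\bar z^j\mathcal P$ in $L^t(K)$. Its bounded point evaluations are the points at which
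\[
\sum_{j=0}^N|p_j(\lambda)|\le C\Big\|\sum_{j=0}^Np_j\bar z^j\Big\|_{L^t(K)},\qquad p_j\in\mathcal P.\tag{1-1}
\]
Such a point is called \emph{analytic} if (1-1) holds uniformly in a neighborhood of it.

A compactly supported probability measure $\sigma$ is a \emph{Jensen measure} for $\lambda$ if $\varphi(\lambda)\le\int\varphi\,d\sigma$ for all $\varphi\in\mathcal S$. By monotone approximation, the inequality then holds for every subharmonic function on $\C$. The entropy of $\sigma$ is
\[
\Ent(\sigma|\mu)=\int\log\frac{d\sigma}{d\mu}\,d\sigma
\]
if $\sigma\ll\mu$, and $+\infty$ otherwise. Define
\[
U(\mu)=\{\lambda:\ \lambda\text{ has a Jensen measure }\sigma\text{ with }\Ent(\sigma|\mu)<\infty\}.\tag{1-2}
\]
So $\lambda\in U(E)$ means that $\lambda$ has a Jensen measure $\kappa\,dA$ with $\kappa=0$ off $E$ and $\int\kappa\log^+\kappa\,dA<\infty$. The model for (1-2) is Szeg\H o's theorem. The only Jensen measure for $0$ on the unit circle is $d\theta/2\pi$, and its entropy with respect to $w\,d\theta/2\pi$ is $-\int\log w\,d\theta/2\pi$.

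Thomson \cite{T91} proved, for every compactly supported measure, that the polynomials are either dense in $L^t$ or have bounded point evaluations. His theorem does not say which alternative occurs, and the set of evaluations may depend on $t$ \cite{T95}. For area measure on $K$, Brennan and Militzer \cite{BM} showed that every nonpeak point of the rational algebra $R(K)$ is a bounded point evaluation. Yang \cite{Y17} extended this to $P^t(1,\bar z,\dots,\bar z^N,K)$. The condition is not necessary, even for $N=0$ \cite{Y16}, and \cite{Y17} points out the difficulty of the following problem in that case.

\begin{Problem}\label{P1}
Find the bounded point evaluations of $P^t(1,\bar z,\dots,\bar z^N,K)$, and decide when this space equals $L^t(K)$.
\end{Problem}

Our first two theorems solve it for all $K$, all $N$ and $1\le t<2$.

\begin{Theorem}\label{T1}
Let $0<t<2$ and $\lambda\in\C$. The following are equivalent.

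(1) $\lambda$ is a bounded point evaluation for $P^t(\mu)$.

(2) $\lambda\in U(\mu)$.

(3) There is a disk $B$ centered at $\lambda$ such that, for every $m\ge1$ and every $0<s<\infty$,
\[
\sup_B|f|\le C_{m,s}\|f\|_{L^s(\mu)},\qquad f\in\mathcal H_m.
\]

In particular, for $1\le t<2$ and $N\ge0$, the set of bounded point evaluations of $P^t(1,\bar z,\dots,\bar z^N,K)$ is $U(K)$, and all of them are analytic.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $1\le t<2$, and let $\mathcal M$ be a linear space with $\mathcal P\subset\mathcal M\subset\mathcal H_m$ for some $m$. Then $\mathcal M$ is dense in $L^t(\mu)$ if and only if $U(\mu)=\emptyset$.
\end{Theorem}

For example, if the harmonic or the bianalytic polynomials are dense in $L^1(K)$, then the analytic polynomials are already dense in $L^t(K)$ for all $t<2$. The form $\mu=w\,dA$ matters here: for arc length on a circle, $\mathcal H_1$ is dense and $\mathcal P$ is not. In the uniform norm, too, the answer depends on the module \cite{CPF,BCF}.

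For a bounded open set $\Omega$, let $A^t(\Omega)$ be the Bergman space of analytic functions in $L^t(\Omega)$. The counterpart of Problem \ref{P1} is the classical completeness problem.

\begin{Problem}\label{P2}
For which $\Omega$ is $\mathcal P$ dense in $A^t(\Omega)$?
\end{Problem}

Carleman proved density for Jordan domains, and Farrell and Markushevich for Carath\'eodory domains. Keldysh found that for crescents the answer depends on metric properties. Criteria in terms of logarithmic integrals were obtained, under regularity assumptions on the crescent, by Dzhrbashyan and Shaginyan, Havin and Maz'ya, and Brennan (see \cite{Me,B77}). Later work treats slit disks \cite{Ak} and particular classes of weights \cite{B19,BFW}.

We allow any operator $\Lambda=\partial^a\bar\partial^b$ with $a\ge0$ and $b\ge1$. Set $A^t_\Lambda(\Omega)=\{f\in L^t(\Omega):\Lambda f=0\}$, and let $\mathcal P_\Lambda$ be the space of polynomial solutions. Problem \ref{P2} is the case $\Lambda=\bar\partial$. Averaging over small disks shows that $\Omega\subset U(\Omega)$.

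\begin{Theorem}\label{T3}
Let $\Omega$ be any bounded open set and $1\le t<2$. Then $\mathcal P_\Lambda$ is dense in $A^t_\Lambda(\Omega)$ if and only if $U(\Omega)=\Omega$.
\end{Theorem}

Put $\delta(z)=\operatorname{dist}(z,\C\setminus\Omega)$. The criterion becomes a logarithmic integral as soon as
\[
\int_\Omega\delta^{-\epsilon}\,dA<\infty\quad\text{for some }\epsilon>0.\tag{1-3}
\]
This holds whenever $\partial\Omega$ has upper Minkowski dimension less than two. No smoothness or topological assumption is involved.

\begin{Theorem}\label{T4}
Let $\Omega$ be a bounded open set satisfying (1-3), and let $1\le t<2$. Then $\mathcal P_\Lambda$ fails to be dense in $A^t_\Lambda(\Omega)$ if and only if there is a bounded domain $D\not\subset\Omega$ whose harmonic measure $\omega_D$ satisfies
\[
\int_{\partial D}\log\delta\,d\omega_D>-\infty.\tag{1-4}
\]
\end{Theorem}

By Theorem \ref{T1} (3), finite entropy produces bounded point evaluations for every exponent. For $t\ge2$ it is no longer necessary, and we give no criterion in that range. The next result shows that the range $t<2$ is optimal in all four theorems.

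\begin{Proposition}\label{Ex}
There are a nowhere dense compact set $K$ and a bounded open set $\Omega$ satisfying (1-3) such that $U(K)=\emptyset$ and $U(\Omega)=\Omega$, while $0\notin K\cup\bar\Omega$ is a bounded point evaluation for $P^2(K)$ and $P^2(\Omega)$. Hence $\mathcal P$ is dense in $L^t(K)$ and in $A^t(\Omega)$ for $1\le t<2$, and in neither for $t\ge2$.
\end{Proposition}

The example concerns $N=0$, which leaves the following question.

\begin{Problem}
For $N\ge1$, is every bounded point evaluation of $P^2(1,\bar z,\dots,\bar z^N,K)$ in $U(K)$?
\end{Problem}

The proofs use neither analytic capacity nor Thomson's coloring scheme. To obtain a Jensen measure, we apply the Ohsawa--Takegoshi theorem at one point, as Demailly \cite{De} did, and then use duality in the manner of Edwards \cite{Ed}. Jensen measures and subharmonic minorants are used in a related way for zero sets by Khabibullin \cite{Kh}, and $\bar\partial$-estimates are applied to polynomial density in \cite{BFW}. The passage from $\mathcal P$ to $\mathcal H_m$ is modeled on Nevanlinna's lemma on the logarithmic derivative, with a Jensen measure of finite entropy in place of a circle.

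Section 2 contains the proof of Theorem \ref{T1}. Theorems \ref{T2}--\ref{T4} and Proposition \ref{Ex} are proved in Section 3.

\section{Bounded Point Evaluations}

After a dilation and a multiplication of $w$ by a constant, we assume from now on that $0\le w\le1$ and $w=0$ off $\bar\D$. If $\Ent(\sigma|\mu)<\infty$ and $f$ is a real Borel function bounded above or below, the concavity of the logarithm gives
\[
\int f\,d\sigma\le\Ent(\sigma|\mu)+\log\int e^f\,d\mu.\tag{2-1}
\]

\begin{Lemma}\label{Sep}
Let $X\subset\C$ be compact. Let $Q:C_{\mathbb R}(X)\to\mathbb R$ be convex and increasing, with $Q(f+c)=Q(f)+c$ for $c\in\mathbb R$. If $\varphi(\lambda)\le Q(\varphi|_X)$ for all $\varphi\in\mathcal S$, then $\lambda$ has a Jensen measure $\sigma$ on $X$ such that $\int f\,d\sigma\le Q(f)$ for all $f\in C_{\mathbb R}(X)$.
\end{Lemma}

\begin{proof}
The functional $Q$ is $1$-Lipschitz, so $\{Q<0\}$ is open and convex. It misses the convex cone $\{\varphi|_X:\varphi\in\mathcal S,\ \varphi(\lambda)\ge0\}$. Hence some real measure $\sigma$ is negative on the first set and nonnegative on the second. Since $Q$ is increasing, $\sigma\ge0$, and we normalize its mass to be one. Now test $\sigma$ on $\varphi-\varphi(\lambda)$ and on $f-Q(f)-\epsilon$.
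\end{proof}

We use the Ohsawa--Takegoshi theorem \cite{OT} in the following form. For a disk $D$ there is $C_D$ such that, for each $\psi\in\mathcal S$ and $\lambda\in D$, some function $h$ analytic in $D$ satisfies
\[
h(\lambda)=1,\qquad\int_D|h|^2e^{-\psi}\,dA\le C_De^{-\psi(\lambda)}.\tag{2-2}
\]

\begin{Lemma}\label{Nec}
If $0<t<2$ and $|p(\lambda)|\le C_0\|p\|_{L^t(\mu)}$ for all $p\in\mathcal P$, then $\lambda\in U(\mu)$.
\end{Lemma}

\begin{proof}
Fix an open disk $D\supset\bar\D\cup\{\lambda\}$ and put $\alpha=(2-t)/t$. Let $\varphi\in\mathcal S$ satisfy $\int e^\varphi d\mu=1$, and take $h$ from (2-2) with $\psi=\alpha\varphi$. The hypothesis passes from the Taylor polynomials of $h$ to $h$. By H\"older's inequality,
\[
C_0^{-t}\le\int|h|^td\mu\le\Big(\int|h|^2e^{-\alpha\varphi}d\mu\Big)^{t/2}\Big(\int e^\varphi d\mu\Big)^{1-t/2}\le\big(C_De^{-\alpha\varphi(\lambda)}\big)^{t/2}.
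\]
Thus $\varphi(\lambda)\le C_1:=\alpha^{-1}\log(C_DC_0^2)$. Adding constants to $\varphi$, we see that Lemma \ref{Sep} applies on $\bar\D$ with $Q(f)=C_1+\log\int e^fd\mu$.

For the resulting Jensen measure, the inequality $\int f\,d\sigma\le Q(f)$ extends to bounded Borel functions by bounded convergence. Taking $f=n\chi_E$ with $\mu(E)=0$ shows that $\sigma\ll\mu$. Now let $e^f$ be $d\sigma/d\mu$ truncated to $[1/n,n]$, and let $n\to\infty$. This gives $\Ent(\sigma|\mu)\le C_1$.
\end{proof}

For the converse, fix $\lambda\in U(\mu)$ and a Jensen measure $\sigma=\kappa\,dA$ for $\lambda$ of finite entropy. Constants may depend on $\mu$ and $\sigma$. The point $\lambda$ is the barycenter of $\sigma$, so it lies in $\D$. Since $w\le1$, we have $\int\kappa\log^+\kappa\,dA<\infty$. The inequality
\[
\kappa(\zeta)\log\frac1{|z-\zeta|}\le\frac1{|z-\zeta|}+\kappa(\zeta)\log^+\kappa(\zeta)
\]
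and uniform integrability show that the logarithmic potential of $\sigma$ is continuous. For a small disk $B_0=B(\lambda,r_0)\subset\D$, put $\beta=\chi_{B_0}/\pi r_0^2$ and
\[
u(z)=\frac1{2\pi}\int\log|z-\zeta|\,(\kappa-\beta)(\zeta)\,dA(\zeta).
\]
The potential of $\beta$ equals $\log|z-\lambda|$ off $B_0$ and is at most $\log r_0$ on $\bar B_0$. Therefore $u\ge0$ off $B_0$, by the Jensen property, and $u>0$ on $\bar B_0$ if $r_0$ is small enough. Since $\sigma$ reproduces harmonic polynomials, $u$ vanishes off $\D$. In summary,
\[
u\text{ is continuous},\qquad u\ge0,\qquad\Delta u=\kappa-\beta,\qquad\bar B_0\subset G:=\{u>0\}\subset\D.\tag{2-3}
\]
Also $\nabla u\in L^{3/2}$. The open set $G$ is connected, because on a component missing $B_0$ the function $u$ would be subharmonic with zero boundary values.

Let $M$ denote the centered Hardy--Littlewood maximal operator.

\begin{Lemma}\label{Logu}
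$\int\log u\,d\sigma>-\infty$. In particular, $\sigma(G)=1$.
\end{Lemma}

\begin{proof}
We first prove an inequality of Glaeser type: for smooth $v>0$ on $\C$,
\[
|\nabla v|^2\le Cv\,M(\Delta v).\tag{2-4}
\]
On $B(z,r)$ write $v=h+g$, where $h>0$ is the Poisson integral of $v$ and $g$ is a Green potential. The formula for the Green function of a disk gives $|g(z)|\le Cr^2M(\Delta v)(z)$ and $|\nabla g(z)|\le CrM(\Delta v)(z)$. Harnack's inequality gives $|\nabla h(z)|\le2h(z)/r$. Hence
\[
|\nabla v(z)|\le2v(z)/r+CrM(\Delta v)(z),
\]
and (2-4) follows by minimizing over $r$.

Let $u_\epsilon\ge0$ be mollifications of $u$ supported in $B(0,2)$, and let $\tau>0$. Integrate by parts and apply (2-4) to $u_\epsilon+\tau$:
\[
-\int\log(u_\epsilon+\tau)\,\Delta u_\epsilon\,dA=\int\frac{|\nabla u_\epsilon|^2}{u_\epsilon+\tau}\,dA\le C\int_{B(0,2)}M(\Delta u_\epsilon)\,dA.
\]
By the $L\log L$ maximal inequality \cite[Chapter I]{St} and the convexity of $x\log^+x$, the right side is at most $C+C\int|\kappa-\beta|\log^+|\kappa-\beta|\,dA<\infty$. Letting $\epsilon\to0$, we get
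\[
-\int\log(u+\tau)\,d\sigma\le C-\int\beta\log u\,dA<\infty,
\]
with a bound independent of $\tau$. Let $\tau\to0$.
\end{proof}

\begin{Lemma}\label{Growth}
There is a measurable function $r:G\to[0,1]$, positive almost everywhere and with $\log r\in L^1(\sigma)$, that has the following property. If $\varphi\in\mathcal S$, $\varphi\ge0$ and $T=\int\varphi\,d\sigma$, then
\[
\varphi\le CT\,r(z)^{-3}\quad\text{on }B(z,r(z))\tag{2-5}
\]
whenever $r(z)>0$. Moreover, $\varphi\le C_XT$ on each compact set $X\subset G$.
\end{Lemma}

\begin{proof}
For $\tau>0$ let $q=\tau(1-|z|^2/4)$ and $v=\min(u,q)$ on $B(0,2)$. Then $v\ge0$, and $v=0$ off $\D$. Kato's inequality \cite{Ka} states that $\Delta g^+\ge\chi_{\{g>0\}}\Delta g$ for real $g$ with $g,\Delta g\in L^1_{loc}$. With $g=u-q$ it gives
\[
\Delta v\le\chi_{\{u\le q\}}\Delta u+\chi_{\{u>q\}}\Delta q\le\kappa-\tau\chi_{\{u>\tau\}}.
\]
For smooth $\varphi$ we have $\int v\Delta\varphi\,dA\ge0$. Therefore
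\[
\tau\int_{\{u>\tau\}}\varphi\,dA\le T.\tag{2-6}
\]
By mollification, this holds for all nonnegative $\varphi\in\mathcal S$. The bound on compact subsets of $G$ follows from the submean inequality.

For $z\in G$ put
\[
J=M(|\nabla u|)(z),\qquad R=\frac{\min(u(z),1)}{30(1+J)},\qquad r(z)=\frac R4.
\]
Since $M(|\nabla u|)\in L^{3/2}$, (2-1) shows that $\log(1+M(|\nabla u|))\in L^1(\sigma)$. By Lemma \ref{Logu}, $\log r\in L^1(\sigma)$.

Suppose $J<\infty$. For $\rho\le R$, the mean of $u$ over $\partial B(z,\rho)$ differs from $u(z)$ by at most
\[
\frac1{2\pi}\int_{B(z,\rho)}\frac{|\nabla u(\zeta)|}{|\zeta-z|}\,dA(\zeta)\le RJ.
\]
By Chebyshev's inequality, there is a set of radii $\rho\in(R/2,R)$, of length at least $R/4$, for which $u$ is absolutely continuous on $\partial B(z,\rho)$ and $\int_{\partial B(z,\rho)}|\nabla u|\,ds\le4\pi RJ$. On these circles,
\[
u\ge u(z)-14RJ>u(z)/2>R.
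\]
Their union has area at least $\pi R^2/4$. By (2-6) with $\tau=R$, the mean of $\varphi$ over one of them is at most $CTR^{-3}$. The Poisson integral over that circle gives (2-5).
\end{proof}

The next lemma is the source of the logarithmic gain. Its hypothesis involves $e^L$, while its conclusion involves only $L$.

\begin{Lemma}\label{Line}
Let $d\ge1$ and $L\ge1$. Let $g$ be a real polynomial in one variable with $|g^{(d)}|\le e^L$ on the complex disk $\bar B(0,5)$. Then
\[
\int_{-1}^1\Big(\frac{|g'|}{1+|g|}\Big)^{1/2}dx\le C_dL.
\]
\end{Lemma}

\begin{proof}
Put $h=g+i$, and let $x_0$ maximize $|h|$ on $[-1,1]$, so that $|h(x_0)|\ge1$. On $\bar B(0,5)$, the function $h$ differs from a polynomial of degree less than $d$ by at most $Ce^L$. For such polynomials, the maxima over $\bar B(0,5)$ and $[-1,1]$ are comparable. Hence
\[
|h|\le C(|h(x_0)|+e^L)\le e^{CL}|h(x_0)|\quad\text{on }\bar B(x_0,4).
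\]
By Jensen's formula, $h$ has at most $CL$ zeros $a_j$ in $\bar B(x_0,3)$. The function $h_1=h/\prod(x-a_j)$ has no zeros there, and the maximum principle gives $|h_1|\le e^{CL}|h_1(x_0)|$ on $\bar B(x_0,4)$. Harnack's inequality then gives $|h_1'/h_1|\le CL$ on $\bar B(x_0,2)$. So on $[-1,1]$,
\[
\Big(\frac{|g'|}{1+|g|}\Big)^{1/2}\le\Big|\frac{h'}h\Big|^{1/2}\le(CL)^{1/2}+\sum_j|x-a_j|^{-1/2}.
\]
Integration completes the proof.
\end{proof}

Let $f\in\mathcal H_m$ be real-valued, and put $d=2m-1$. Since $\bar\partial^m\partial^mf=0$, we can write $\partial^mf=\sum_{j<m}\bar z^jq_j$ with $q_j\in\mathcal P$. Define
\[
\varphi_f=\log\max(1,|q_0|,\dots,|q_{m-1}|)\in\mathcal S.
\]
The $q_j$ are recovered from $\bar\partial^i\partial^mf$, $i<m$, by solving a triangular system. Thus, with $D^\alpha$ denoting partial derivatives in $x$ and $y$,
\[
e^{\varphi_f}\le C\sum_{|\alpha|\le d}(1+|D^\alpha f|)\quad\text{on }B(0,2).\tag{2-7}
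\]
In the other direction, $i+j\ge d$ forces $\max(i,j)\ge m$. So every derivative $\partial^i\bar\partial^jf$ of order at least $d$ is a derivative of $\partial^mf$ or of its conjugate $\bar\partial^mf$.

\begin{Lemma}\label{Char}
If $f\in\mathcal H_m$ is real-valued and $\|f\|_{L^s(\mu)}\le1$, then $\int\varphi_f\,d\sigma\le C_{m,s}$.
\end{Lemma}

\begin{proof}
Put $T=\int\varphi_f\,d\sigma<\infty$, $\Phi=e^{\varphi_f}/(1+|f|)$ and $\theta=1/(2d)$. Fix $z_0=x_0+iy_0\in G$ with $r=r(z_0)>0$. Let $\rho=r/20$, and let $S$ be the square $|x-x_0|\le\rho$, $|y-y_0|\le\rho$. We claim that
\[
\int_S\Phi^\theta\,dA\le C(1+T)r^{-3}.\tag{2-8}
\]

Regard $\partial^mf=\sum(x-iy)^jq_j(x+iy)$ and $\bar\partial^mf$ as polynomials in two complex variables $x,y$. By (2-5), both are bounded by $C\exp(CTr^{-3})$ on the bidisk $|x-x_0|,|y-y_0|<r/2$. By Cauchy's estimates, all derivatives of $f$ of orders from $d$ to $2d$ are bounded by $e^L$ on the concentric closed bidisk of radius $r/4$, where
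\[
L=C(1+T)r^{-3}.
\]
For $|\gamma|<d$ and real $y$ with $|y-y_0|\le\rho$, Lemma \ref{Line} therefore applies to $g(x)=(D^\gamma f)(x_0+\rho x,y)$. Integrating in $y$, we obtain
\[
\int_S\Big(\frac{1+|\partial_xD^\gamma f|}{1+|D^\gamma f|}\Big)^{1/2}dA\le4\rho^2+C\rho^{3/2}L\le CL.
\]
The same holds with $\partial_y$ in place of $\partial_x$. For $|\alpha|\le d$, the quotient $(1+|D^\alpha f|)/(1+|f|)$ is a product of at most $d$ such ratios $R_i$, and $(\prod R_i)^\theta\le1+\sum R_i^{1/2}$. Together with (2-7), this proves (2-8).

The set $E_j=\{z\in G:2^{-j-1}<r(z)\le2^{-j}\}$ is covered by at most $C4^j$ of these squares with centers in $E_j$. Indeed, one may take as centers a maximal $2^{-j}/40$-separated subset. Hence
\[
\int_G\Phi^\theta r^6\,dA\le C(1+T)\sum_{j\ge0}4^j\,8^j\,2^{-6j}\le C(1+T).
\]
Apply (2-1) to $\log(\chi_G\Phi^\theta r^6)$. Since $\sigma(G)=1$ and $\log r\in L^1(\sigma)$,
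\[
\int\log\Phi\,d\sigma\le C+C\log(1+T).
\]
Applied to $s\log(1+|f|)$, (2-1) gives $\int\log(1+|f|)\,d\sigma\le C$. Adding the two estimates, we find that $T\le C+C\log(1+T)$, with constants independent of $f$. So $T\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{Nec} shows that (1) implies (2), and (3) clearly implies (1). Assume (2). Since $\sigma(G)=1$, we have $\mu(G)>0$. Choose a connected finite union of disks $G_1$ with $\lambda\in G_1$, $\bar G_1\subset G$ and $\mu(G_1)>0$.

It suffices to bound a real $f\in\mathcal H_m$ with $\|f\|_{L^s(\mu)}\le1$. By Lemmas \ref{Char} and \ref{Growth}, the $q_j$ are bounded by $C$ on a fixed neighborhood of $\bar G_1$. Hence the derivatives of $f$ of order $d$ are bounded by $C$ on $G_1$. Let $f_0$ be the Taylor polynomial of $f$ at $\lambda$ of degree $d-1$. Repeated integration along paths of bounded length gives $|f-f_0|\le C$ on $G_1$, and so $\int_{G_1}|f_0|^sd\mu\le C$.

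A nonzero polynomial cannot vanish on a set of positive area. Since $f_0$ lies in a fixed finite-dimensional space, its coefficients are therefore bounded by $C$. Thus $|f|\le C$ on $G_1$, which proves (3).

Finally, for $f=\sum_{j\le N}p_j\bar z^j$, (3) and interior estimates for $\Delta^{N+1}$ bound $f,\bar\partial f,\dots,\bar\partial^Nf$ near $\lambda$. They therefore bound $p_0,\dots,p_N$. This gives the last assertion.
\end{proof}

The set $G_1$ can be chosen to contain any given point of $G$. Consequently,
\[
G\subset U(\mu),\qquad\text{and }U(\mu)\text{ is an open subset of }\D.\tag{2-9}
\]

\section{Polynomial Approximation In The Mean}

In this section $1\le t<2$, so the conjugate exponent $t'$ lies in $(2,\infty]$. For compactly supported $g\in L^{t'}(dA)$, the Cauchy transform $\mathcal Cg(\lambda)=\int g(z)(z-\lambda)^{-1}dA(z)$ is continuous on $\C$. Part (1) below is a standard argument of Brennan's (see \cite{B77}).

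\begin{Lemma}\label{Basic}
(1) If $g\in L^{t'}(\mu)$ and $\int pg\,d\mu=0$ for all $p\in\mathcal P$, then $\mathcal C(gw)=0$ off $U(\mu)$.

(2) If $\lambda\in U(\mu)$, the function $(z-\lambda)^{-1}\in L^t(\mu)$ is not in the closure of any $\mathcal H_m$.

(3) The set $\C\setminus U(\mu)$ is connected.
\end{Lemma}

\begin{proof}
(1) Put $F=\mathcal C(gw)$. For $p\in\mathcal P$ we have $pF=\mathcal C(pgw)$, so $\int_B|pF|\,dA\le C_B\|p\|_{L^t(\mu)}$ for every disk $B$. If $F(\lambda)\ne0$, then $|F|$ is bounded below near $\lambda$. The mean value property makes $\lambda$ a bounded point evaluation, and Theorem \ref{T1} applies.

(2) If $f_n\in\mathcal H_m$ tend to $(z-\lambda)^{-1}$, then $1-(z-\lambda)f_n\in\mathcal H_{m+1}$ tend to zero in $L^t(\mu)$ and equal $1$ at $\lambda$. This contradicts Theorem \ref{T1} (3).

(3) Otherwise $\C\setminus U(\mu)$ has a nonempty compact, relatively open subset $Z_1$. A small neighborhood $O$ of $Z_1$ then has $\partial O\subset U(\mu)$. By Theorem \ref{T1} (3) and compactness, $|p|\le C\|p\|_{L^t(\mu)}$ on $\partial O$ for $p\in\mathcal P$. The same bound holds on $O$, so $Z_1\subset U(\mu)$, a contradiction.
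\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $U(\mu)\ne\emptyset$, then $\mathcal M$ is not dense, by Lemma \ref{Basic} (2). If $U(\mu)=\emptyset$ and $g\in L^{t'}(\mu)$ annihilates $\mathcal P$, then $\mathcal C(gw)\equiv0$ by Lemma \ref{Basic} (1). So $gw=0$, and $\mathcal P$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $n=a+b$ and assume $\Omega\subset\D$. If $\lambda\in U(\Omega)\setminus\Omega$, then $(z-\lambda)^{-1}\in A^t_\Lambda(\Omega)$. Since $\mathcal P_\Lambda\subset\mathcal H_n$, Lemma \ref{Basic} (2) shows that density fails.

Suppose $U(\Omega)=\Omega$. Then $Z=\C\setminus\Omega$ is connected, and in particular has no isolated points. Let $g\in L^{t'}(\Omega)$ annihilate $\mathcal P_\Lambda$, and extend it by zero. We must show that $g$ annihilates $A^t_\Lambda(\Omega)$.

The operator $\Lambda$ has a fundamental solution $E$ that is a constant multiple of $\bar z^{b-1}/z$ if $a=0$, and of $z^{a-1}\bar z^{b-1}\log|z|$ if $a\ge1$. Put $v=E*g$, so that $\Lambda v=g$. For $|\zeta|>1$, the Taylor series of $z\mapsto E(\zeta-z)$ converges uniformly on $\bar\D$, and its homogeneous parts lie in $\mathcal P_\Lambda$. Hence $v=0$ off $\bar\D$. By the Calder\'on--Zygmund theorem, $v\in W^{n,q}(\C)$ for every finite $q\in(2,t']$. In particular $v\in C^{n-1}$.

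\emph{Step 1: all derivatives of $v$ of order less than $n$ vanish on $Z$.} For $j<b$, the kernel $\bar\partial^j\partial^aE$ is a multiple of $\bar z^{b-1-j}/z$. Thus $\bar\partial^j\partial^av$ is a combination, with polynomial coefficients, of the functions $\mathcal C(\bar z^ig)$, $i<b$. Each $\bar z^ig$ annihilates $\mathcal P$. By Lemma \ref{Basic} (1), $\bar\partial^j\partial^av=0$ on $Z$ for $j<b$.

If $h\in C^1$ and $h=\bar\partial h=0$ on $Z$, then difference quotients along $Z$ show that $\partial h=0$ on $Z$. Repeated use of this fact gives $\partial^i\bar\partial^jv=0$ on $Z$ whenever $i\ge a$ and $i+j<n$. For $a\ge1$, the conjugate argument gives the same conclusion whenever $j\ge b$ and $i+j<n$. These two cases include every pair with $i+j=n-1$.

We descend to lower orders by the Morse--Sard theorem for Sobolev functions \cite{DP}: the critical values of a real function in $W^{2,q}(\C)$, $q>2$, form a set of length zero. If the gradient of such a function vanishes on the connected set $Z$, the function is constant on $Z$. For the real and imaginary parts of the derivatives of $v$, the constant is zero because $v$ has compact support. This completes Step 1.

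\emph{Step 2: there is $H\in L^{t'}(\Omega)$ such that}
\[
|\nabla^jv|\le H\,\delta^{n-j}\log(e/\delta)\quad\text{on }\Omega,\qquad0\le j<n.\tag{3-1}
\]
The disk $\bar B(z,\delta(z))$ contains a point of $Z$. If $t>1$, choose $2<q<t'$. Morrey's inequality bounds $|\nabla^{n-1}v|$ on this disk by $\delta(z)H(z)$, where $H=C(M(|\nabla^nv|^q))^{1/q}\in L^{t'}$. If $t=1$, then $\nabla^{n-1}v$ is the convolution of a bounded function with a kernel that is smooth off $0$ and homogeneous of degree $-1$. It is therefore log-Lipschitz, and is bounded on the disk by $C\delta(z)\log(e/\delta(z))$. In both cases, integration from the point of $Z$ gives (3-1).

\emph{Step 3.} We use the Ahlfors--Bers cutoff \cite{Be}. Let $\tilde\delta$ be a regularized distance \cite[Chapter VI]{St}, with $c\delta\le\tilde\delta\le\delta$ and $|\nabla^i\tilde\delta|\le C\delta^{1-i}$. Choose a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon<1$, put $\chi_\epsilon=\chi(\epsilon\log\log(e/\tilde\delta))\in C_c^\infty(\Omega)$. Then $\chi_\epsilon\to1$ boundedly on $\Omega$ as $\epsilon\to0$, and
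\[
|\nabla^i\chi_\epsilon|\le\frac{C\epsilon}{\delta^i\log(e/\delta)},\qquad1\le i\le n.
\]
For $f\in A^t_\Lambda(\Omega)$, Leibniz's rule and (3-1) give
\[
0=\int_\Omega f\Lambda(\chi_\epsilon v)\,dA=\int_\Omega f\chi_\epsilon g\,dA+O\Big(\epsilon\int_\Omega|f|H\,dA\Big).
\]
Hence $\int fg\,dA=0$.
\end{proof}

The facts from potential theory used in the next proof can be found in \cite{AG}.

\begin{proof}[Proof of Theorem \ref{T4}]
Assume $\Omega\subset\D$ and put $\psi=\log(1/\delta)$, a continuous map of $\C$ into $[0,\infty]$. By the mean value property,
\[
\tfrac12\log^+|p|\le\psi\quad\text{if }p\in\mathcal P\text{ and }\|p\|_{L^1(\Omega)}\le\pi.\tag{3-2}
\]
Suppose (1-4) holds, and take the pole of $\omega_D$ at $\lambda\in D\setminus\Omega$. Integrating (3-2) shows that $\lambda$ is a bounded point evaluation for $P^1(\Omega)$. By Theorems \ref{T1} and \ref{T3}, density fails.

Conversely, suppose density fails, and choose $\lambda\in U(\Omega)\setminus\Omega$. Define
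\[
V=\sup\{\varphi\in\mathcal S:\varphi\le\psi\}.
\]
By Lindel\"of's theorem, $V$ is the limit of an increasing sequence $\varphi_n\in\mathcal S$ with $0\le\varphi_n\le\psi$. By (1-3) and (2-1), $\psi$ is integrable for every measure of finite entropy. Lemma \ref{Growth} therefore shows that $V$ is locally bounded on $U(\Omega)$. If $V(z)<\infty$, then $z$ is a bounded point evaluation, by (3-2). Thus
\[
\{V<\infty\}=U(\Omega).\tag{3-3}
\]
By Cartan's theorem, the upper regularization $V^*$ equals $V$ on $U(\Omega)$ outside a polar set.

Apply Lemma \ref{Sep} on $\bar\Omega$ with $Q(f)=V(\lambda)+\sup(f-\psi)$, and test the resulting Jensen measure $\nu$ on $\min(\psi,n)$. This gives $\int\psi\,d\nu\le V(\lambda)$. Since
\[
V(\lambda)\le\int V\,d\nu\le\int\psi\,d\nu\le V(\lambda)<\infty,
\]
we have $V=\psi$ $\nu$-almost everywhere. Hence $V^*\ge\psi$ on $X=\operatorname{supp}\nu$. As $V^*(\lambda)<\infty=\psi(\lambda)$, the point $\lambda$ is not in $X$. Let $D$ be the component of $\C\setminus X$ that contains it.

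For a Jensen measure $\eta$ for $\lambda$, put $u_\eta(z)=\int\log|z-\zeta|\,d\eta(\zeta)-\log|z-\lambda|$. This function is nonnegative and compactly supported, and for smooth $\varphi$,
\[
\int\varphi\,d\eta-\varphi(\lambda)=\frac1{2\pi}\int u_\eta\Delta\varphi\,dA.\tag{3-4}
\]
The function $u_\nu$ is harmonic on $D\setminus\{\lambda\}$, with a logarithmic pole at $\lambda$. Since it vanishes near infinity, $D$ is bounded. Also, $u_\nu$ majorizes the Green function of $D$ with pole $\lambda$.

Let $\omega$ be the harmonic measure of $D$ at $\lambda$. Then $u_\omega$ is this Green function on $D$, and vanishes off $D$ except on a polar set. So $u_\omega\le u_\nu$ almost everywhere. By (3-4) and mollification, $\int\varphi_n\,d\omega\le\int\varphi_n\,d\nu$. Therefore $\int V\,d\omega\le V(\lambda)$.

By (3-3), $\omega$ is carried by $X\cap U(\Omega)$. It does not charge polar sets, so $\psi\le V^*=V$ $\omega$-almost everywhere. This proves (1-4).
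\end{proof}

We turn to the example. It exploits the fact that zeros of analytic functions have integer multiplicities, while Riesz masses are arbitrary. The same obstruction underlies the counterexamples of Forn\ae ss and Sibony \cite{FS} to weighted $L^t$ estimates for $\bar\partial$.

Fix a large integer $\ell$, and let $N_k=2^{(k+\ell)^2}$ for $k\ge0$. For $k\ge1$ put
\[
x_k=-2^{1-k},\quad b_k=2^{1-k}N_{k-1},\quad r_k=e^{-b_k},\quad\eta_k=\frac{b_k}{b_{k+1}}=4^{1-k-\ell}.
\]
Then $N_k(x_{k+1}-x_k)=b_{k+1}$ and $-N_kx_k=2b_{k+1}$. For large $\ell$ we have $\log(18N_k)\le\eta_kb_k$ and $r_{k+1}\le\eta_k$ for all $k$, and $\sum N_k^2r_k$ is as small as we wish.

Let $Z_k$ be the zero set of
\[
h_k(z)=1-(ze^{-x_k})^{N_k}.
\]
The closed disks $D_a=\bar B(a,1/(2N_k))$, for $a\in Z_k$ and $k\ge1$, are disjoint and lie in $\D$. Each point of $\partial D_a$ is at distance at least $1/(2N_k)$ from $\bigcup_iZ_i$. On $D_a$ we have $|\log|z|-x_k|\le2/N_k$. This gives, with Schwarz's lemma for the first line,
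\[
\begin{aligned}
&|h_k(z)|\le18N_k|z-a|,\\
&|h_i(z)-1|\le r_{i+1}&&(i>k),\\
&\big|\log|h_i(z)|-N_i(x_k-x_i)\big|\le2N_i/N_k+6r_{i+1}\quad&&(i<k),
\end{aligned}\tag{3-5}
\]
for $z\in D_a$ and $a\in Z_k$. The errors in the last line add up to at most $1$.

Fix a totally disconnected compact set $X\subset\D$ of positive area, and set
\[
\Omega_k=\bigcup_{a\in Z_k}B(a,r_k),\qquad\Omega=\bigcup_k\Omega_k,\qquad K=\partial\D\cup\bigcup_k\bigcup_{a\in Z_k}(a+r_kX).
\]
Then $K$ is compact and nowhere dense, and $K\setminus\Omega$ has area zero. Also $\int_\Omega\delta^{-1/2}dA\le C\sum N_kr_k^{3/2}<\infty$.

\begin{proof}[Proof of Proposition \ref{Ex}]
Let $p\in\mathcal P$, and choose $n$ so that $H=h_1\cdots h_n$ has larger degree than $p$. Summing over the zeros $a$ of $H$, we have
\[
\frac{p(z)}{H(z)}=\sum_a\frac{p(a)}{H'(a)(z-a)}.
\]
Put $Y=\sum_a|p(a)|/|H'(a)|$. Then $|p(0)|\le eY$.

Let $A_k=\exp\sum_{1\le i<k}N_i(x_k-x_i)$, so that $A_1=1$ and $A_k\ge1/r_k$ for $k\ge2$. For $a\in Z_k$ with $k\le n$, (3-5) gives $|H'(a)|\ge cN_kA_k$, and $|H|\le CA_k$ on $D_a$, with absolute constants. Hence $|p|\le CN_kA_kY$ on $\partial D_a$. By Schwarz's lemma, $|p-p(a)|\le CN_k^2r_kA_kY$ on $B(a,r_k)$. Averaging over $a+r_kX$, we get
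\[
\frac{|p(a)|}{|H'(a)|}\le\frac{C_X\|p\|_{L^2(a+r_kX)}}{N_kA_kr_k}+CN_kr_kY.
\]
Summation over $a$ and the Cauchy--Schwarz inequality give
\[
Y\le C_X\Big(\frac1{r_1}+\sum_{k\ge2}N_k^{-1/2}\Big)\|p\|_{L^2(K)}+CY\sum_kN_k^2r_k.
\]
For large $\ell$ the last term is at most $Y/2$. So $0$ is a bounded point evaluation for $P^t(K)$ and $P^t(\Omega)$ for every $t\ge2$. In particular, $1/z$ belongs to neither space.

Next, suppose $0$ had a Jensen measure $\sigma$ of finite entropy on $\Omega$. Put $y_k=b_k\sigma(\Omega_k)$ and $y=\sum y_k\ge1$. Applying (2-1) to $\sum b_k\chi_{\Omega_k}$ shows that $y<\infty$. By (3-5), on $\Omega_j$ the function $\log|h_k|$ is at most
\[
r_{k+1}\ \ (j<k),\qquad-(1-\eta_k)b_k\ \ (j=k),\qquad(1+\eta_k)b_{k+1}\ \ (j=k+1),
\]
and at most $3b_{k+1}\le\eta_kb_j$ for $j\ge k+2$. Therefore
\[
0=\log|h_k(0)|\le\int\log|h_k|\,d\sigma\le-y_k+y_{k+1}+2\eta_ky.
\]
Since $y_k\to0$, it follows that $y_k\le2y\sum_{i\ge k}\eta_i$. Thus $y\le2y\sum_ii\eta_i<y$, which is impossible. Hence $0\notin U(\Omega)$. As $U(K)\subset U(\Omega)$, also $0\notin U(K)$.

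Finally, suppose $\lambda\in U(\Omega)\setminus\Omega$, and take $u$ and $G$ from (2-3). The domain $\D\setminus\bar\Omega$ meets the neighborhood $G$ of $\lambda$, and $u\ge0$ is superharmonic on this domain. So $u(0)>0$, and (2-9) gives $0\in U(\Omega)$, a contradiction. Thus $U(\Omega)=\Omega$. The same argument with the domain $\D\setminus K$, which is dense in $\D$, gives $U(K)=\emptyset$. Density for $1\le t<2$ now follows from Theorems \ref{T2} and \ref{T3}.
\end{proof}

\end{document}
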